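# Constructibility from regular cardinals and from cofinalities: the exact mouse

Claude

*Autonomous unpublished manuscript*

**Abstract.** Welch proved from $O^k$ that all club subclasses $P$ of a certain club class give models $L[P]$ with the same reals and the same theory. We extend this to classes that are not closed, including all stationary classes of regular cardinals and all nontrivial cofinality classes. The exact hypothesis is the existence of a mouse $O^{\rm acc}$ strictly below $O^{\rm sword}$, and the reals of these models are exactly the reals of that mouse. In particular, if $O^{\rm acc}$ exists, the cofinality model $C^*$ of Kennedy, Magidor and Väänänen satisfies GCH.

## 1. Introduction

### 1.1 Previous results

Let $O^k$ be the least mouse with a measurable limit of measurables. Let $O^{\rm sword}$ be the least iterable structure with a measure concentrating on measurables. The main theorem of [W1] is the following.

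> If $O^k$ exists, there is a definable class $C$, club beneath every uncountable cardinal, such that all club classes $P\subseteq C$ give models $(L[P],\in,P)$ with the same reals and the same theory. These models satisfy GCH.

The best further results known to me are these.

* Friedman, Gitman and Müller [FGM] extended the analysis to finitely many suitably nested clubs. Friedman [F] developed a method of trapping such models between iterates of a mouse.
* Henney-Turner and Welch [HW] analysed $L[R]$ for classes $R$ of regular cardinals of limited Cantor–Bendixson rank, such as the regular cardinals that are not hyperinaccessible. For the full class $\mathrm{Reg}$ they proved a lower bound: if Ord is Mahlo, every mouse below a certain mouse $M_{\mu\text{-Ind}}$ lies below the core model of $L[\mathrm{Reg}]$.
* In a talk abstract [W2], Welch announced that $O^{\rm sword}\notin L[S]$ and $L[S]\models\mathrm{GCH}$ for classes $S$ of regular cardinals. He also announced that no smaller mouse can replace $O^{\rm sword}$.
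* Kennedy, Magidor and Väänänen [KMV] proved from a proper class of Woodin cardinals that the theory of $C^*=L[\{\alpha:\operatorname{cf}\alpha=\omega\}]$ is invariant under set forcing. They asked whether large cardinals imply CH in $C^*$. Welch [W1] showed that $O^k\in C^*$ if $O^k$ exists, and left the nature of $C^*$ open.

### 1.2 New results

Our mice are those of Jensen's theory of measures of order zero [Z, Chapters 4–7]. A cardinal $\lambda$ of a mouse is *measurable* if it carries a total measure $U_\lambda$ on the mouse's sequence. An active mouse has a *top* measure on its largest cardinal, which we also count as measurable.

**Definition.** An active mouse with top measure $U_\kappa$ is *accumulating* if for every $X\in U_\kappa$ there is a measurable $\lambda<\kappa$ with $X\cap\lambda\in U_\lambda$.

This property is $\Pi_1$ in $J^E_\kappa$, so it passes to iterates and to $\Sigma_1$-hulls. If there is an accumulating mouse, collapsing its $\Sigma_1$-hull of $\emptyset$ gives a sound one with first projectum $\omega$. Let $O^{\rm acc}$ be the least of these. An inner model containing any accumulating mouse contains $O^{\rm acc}$. It therefore has a real not in $O^{\rm acc}$, namely the $\Sigma_1$-theory of that mouse.

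The existence of $O^{\rm acc}$ implies that of $O^k$, and is strictly weaker than that of $O^{\rm sword}$. Indeed, let $j$ be the ultrapower map by the order-one measure of $O^{\rm sword}$, with critical point $\kappa$. If $X\in U_\kappa$ in the ultrapower, then $j(X)\cap\kappa\in U_\kappa$, so $X\cap\lambda\in U_\lambda$ for some $\lambda<\kappa$. Thus the ultrapower has an accumulating proper initial segment.

**Theorem A.** *Suppose $M=O^{\rm acc}$ exists. There is a definable class $C$, club beneath every uncountable cardinal, with the following property. Call a set or class $S\subseteq C$* good *if every element of $S$ that is a limit point of $S$ is regular in $L[M,S]$. Then:*

1. *For every good $S$, $L[S]\models\mathrm{GCH}$.*
2. *For every good $S$, all reals of $L[S]$ belong to $M$, and so does the theory of $(L[S],\in,S)$. In particular $M\notin L[S]$, and only countably many theories occur.*
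3. *All stationary good classes $S$ give elementarily equivalent structures $(L[S],\in,S)$. Their reals are exactly the reals of $M$.*
4. *All good proper classes containing none of their limit points give the same reals and the same theory.*

*For the classes in (4), the theorem also holds with $O^k$ in place of $O^{\rm acc}$.*

Every class of uncountable regular cardinals is good. A club $P\subseteq C$ is interdefinable with its class of non-limit points, so Welch's theorem is case (4).

For a class $\Gamma$ of regular cardinals put $\mathrm{Cof}_\Gamma=\{\alpha:\operatorname{cf}\alpha\in\Gamma\}$.

**Theorem B.** *Suppose $O^{\rm acc}$ exists. Let $\Gamma$ be any nonempty class of uncountable regular cardinals, and let $T=\mathrm{Cof}_\Gamma$.*

1. *The core model $N$ of $L[T]$ is left behind by an iteration of $O^{\rm acc}$. We have $L[T]=N[D]$, where $D$ is the class of $N$-regular cardinals in $T$. Each initial segment of $D$ is generic over $N$ for the forcing of §2.*
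2. *$L[T]\models\mathrm{GCH}$, and its reals are exactly those of $O^{\rm acc}$.*
3. *The theory of $(L[T],\in,T)$ is independent of $\Gamma$ and invariant under set forcing. As an $\in$-structure, $L[T]$ is elementarily equivalent to the models in Theorem A(3).*

When $\Gamma$ consists of all uncountable regular cardinals, $L[T]=C^*$. So the question of [KMV] has a positive answer.

**Theorem C.** *The following are equivalent.*

1. *$O^{\rm acc}$ exists.*
2. *Every uncountable regular cardinal is inaccessible in $C^*$.*

*If the class $\mathrm{In}$ of inaccessibles is stationary, they are also equivalent to*

3. *$(L[\mathrm{Reg}],\in,\mathrm{Reg})\equiv(L[\mathrm{In}],\in,\mathrm{In})$, where $\mathrm{Reg}$ is the class of uncountable regular cardinals.*

The new results are A(2), A(3), B and C. Part A(4) is Welch's theorem. For classes of regular cardinals, A(1) was announced in [W2], but I know of no written proof. Part A(2) improves the bound announced there, and shows that the announced optimality of $O^{\rm sword}$ is incorrect. It is consistent with the lower bound proved in [HW].

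Several ideas are borrowed. Iterating measures onto limits of prescribed points comes from [W1] and [HW]. Theorem 2.1 is modelled on the genericity criteria of Mathias, Fuchs [Fu] and Ben-Neria [BN]. Recognising critical points by their cofinality comes from [KMV] and [W1, §6]. The main new idea is to force only the *union* of the Prikry sequences. Critical points of an accumulating measure can be added to this union without destroying genericity.

We work in ZFC. Classes are definable with parameters, and *stationary* means meeting every club class.

## 2. A Prikry-type forcing

Let $W$ be a transitive model of ZFC and $\gamma\in W$ an ordinal. In $W$, fix $\Lambda\subseteq\gamma+1$ and one normal measure $U_\lambda$ on each $\lambda\in\Lambda$.

A set of ordinals $X\in W$ is *null* if $X\cap\lambda\notin U_\lambda$ for all $\lambda\in\Lambda$. Let $\mathcal F$ be the possibly improper filter of subsets of $\gamma$ with null complement. By normality it is closed under diagonal intersections
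$$\triangle_t A_t=\{\alpha<\gamma:\ \alpha\in A_t\text{ for all finite }t\subseteq\alpha\}.$$

The forcing $\mathbb P$ consists of the pairs $(s,A)$ with $s\subseteq A\in\mathcal F$ and $s$ finite. We call $s$ the *stem*. Put $(t,B)\le(s,A)$ if $s\subseteq t$ and $B\subseteq A$.

For $D\subseteq\gamma$ in any outer model, let $G_D$ be the filter $\{(s,A):s\subseteq D\subseteq A\}$. Call $D$ *generating* if for all $X\in\mathcal P(\gamma)^W$,
$$X\text{ is null}\iff X\cap D\text{ is finite}.$$
If $G$ is generic and $D$ is the union of its stems, then by density $D$ is generating and $G=G_D$.

**Theorem 2.1.**

(a) *For every stem $s$ and every sentence $\varphi$ of the forcing language, some condition with stem $s$ decides $\varphi$.*

(b) *If $D$ is generating, then $G_D$ is generic over $W$.*

**Proof.** *Step 1: amalgamation.* Suppose that in $W$ we have $X\in U_\lambda$ and conditions $p_\alpha=(s\cup\{\alpha\},A_\alpha)$ for $\alpha\in X$. We define their *amalgam* $p=(s,A)$ so that
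$$\text{if $D$ is generating and }p\in G_D,\text{ then some }p_\alpha\in G_D. \tag{1}$$

By normality there is $B\subseteq\lambda$ such that
$$Y=\{\alpha\in X:A_\alpha\cap\alpha=B\cap\alpha\}\in U_\lambda .$$
Then $B\cap\mu\in U_\mu$ for all $\mu\in\Lambda\cap\lambda$. Hence
$$A=s\cup\{\beta\in B\cup Y\cup[\lambda,\gamma):\ \beta\in A_\alpha\text{ for all }\alpha\in Y\cap\beta\}$$
belongs to $\mathcal F$.

Let $D$ be generating with $s\subseteq D\subseteq A$, and let $\alpha=\min(D\cap Y)$. Consider $\beta\in D\setminus(s\cup\{\alpha\})$. If $\beta<\alpha$, then $\beta\notin Y$, so $\beta\in B\cap\alpha\subseteq A_\alpha$. If $\beta>\alpha$, then $\beta\in A_\alpha$ by the definition of $A$. So $p_\alpha\in G_D$, proving (1).

*Step 2: closed families.* Call a family $\Sigma\in W$ of stems *closed* if $s\in\Sigma$ whenever $\{\alpha:s\cup\{\alpha\}\in\Sigma\}$ is not null. We claim that a closed family containing the stems of a dense set contains every stem.

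Suppose $s\notin\Sigma$. If $s\cup t\notin\Sigma$, put $A_t=\{\alpha:s\cup t\cup\{\alpha\}\notin\Sigma\}$, which is in $\mathcal F$. Otherwise put $A_t=\gamma$. Let $A=\triangle_tA_t$. Adding elements in increasing order shows that $s\cup t\notin\Sigma$ for every finite $t\subseteq A$. So no extension of $(s,s\cup A)$ has its stem in $\Sigma$, a contradiction.

*Step 3: proof of (a).* Let $\Sigma$ be the family of stems of conditions deciding $\varphi$. If $\{\alpha:s\cup\{\alpha\}\in\Sigma\}$ is not null, choose witnessing conditions that decide $\varphi$ the same way, for all $\alpha$ in a member of some $U_\lambda$. By (1), their amalgam decides $\varphi$. So $\Sigma$ is closed, and Step 2 applies.

*Step 4: proof of (b).* Let $\mathcal E\in W$ be dense. Working in $W$, close $\mathcal E$ under amalgams by transfinite recursion, obtaining $\mathcal E^*$. By (1) and induction, if $G_D$ meets $\mathcal E^*$ then it meets $\mathcal E$. By Step 2 we can choose, in $W$, a condition $(s,A_s)\in\mathcal E^*$ for every stem $s$. It remains to find $s$ with $s\subseteq D\subseteq A_s$.

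Put $s_0=\emptyset$ and $\beta_0=\gamma$. Given $s_n$ and $\beta_n$, let $B_n=\triangle_tA_{s_n\cup t}$. The set $(D\cap\beta_n)\setminus B_n$ is finite. If it is empty, stop. Otherwise let $\beta_{n+1}$ be its maximum, and put $s_{n+1}=s_n\cup\{\beta_{n+1}\}$.

The $\beta_n$ decrease, so the process stops at some $m$. Put $s=s_m\subseteq D$. Given $\alpha\in D\setminus s$, take the largest $n\le m$ with $\alpha<\beta_n$. Then $\alpha\in B_n$, and $s=s_n\cup t$ for some $t\subseteq\alpha$. Hence $\alpha\in A_s$. ∎

**Corollary 2.2.** *If $D$ is generating, then $W[D]$ and $W$ have the same reals, cardinals and continuum function.*

**Proof.** Let $\delta$ be an infinite cardinal of $W$. The set $D\cap\delta$ is generating for the measures on cardinals $\le\delta$. So $W_1=W[D\cap\delta]$ is an extension by a forcing of size at most $2^\delta$. This forcing has the $\delta^+$-chain condition, since conditions with the same stem are compatible. It therefore preserves $\delta^+$ and does not increase $2^\delta$. If $\delta=\omega$, then $W_1=W$. It suffices to show that $\mathcal P(\delta)^{W[D]}\subseteq W_1$.

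By the Lévy–Solovay theorem, the $U_\lambda$ with $\lambda>\delta$ generate normal measures in $W_1$. A set that is not null for these contains a member of some such $U_\lambda$. Conversely, if $p$ forces $\dot X$ to be null for them, then
$$\bigcup_{q\le p}\{\alpha:q\Vdash\alpha\in\dot X\}$$
is null for them by completeness, and $p$ forces it to cover $\dot X$. Hence $D\setminus\delta$ is generating over $W_1$ for the extended measures, and so is generic. The associated filter is $\delta^+$-complete. By Theorem 2.1(a), this last forcing adds no subsets of $\delta$. ∎

For an inner model $W$ with a class of measures, call a class $D$ *generating* if each $D\cap\gamma$ is generating for the measures on cardinals $\le\gamma$. The proof shows that Corollary 2.2 then holds for $\bigcup_\gamma W[D\cap\gamma]$.

## 3. Guided iterations

We iterate two kinds of iterable set-sized structures $Q$:

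* active mice;
* transitive models of $\mathrm{ZFC}^-$ with a distinguished sequence $\langle U_\lambda:\lambda\in\Lambda\rangle\in Q$ of normal measures, where $\Lambda\cap\lambda\notin U_\lambda$. Here "measurable" means "in $\Lambda$", and there is no top measure.

Ultrapowers use total measures and functions belonging to the model.

Consider an iteration with models $Q_\xi$, maps $\pi_{\eta\xi}$ and strictly increasing critical points $\kappa_\xi$. The *thread* of a measurable $\lambda$ of $Q_\xi$ is $\{\eta<\xi:\pi_{\eta\xi}(\kappa_\eta)=\lambda\}$. We use the following standard facts; see [Z] and [J, Chapter 19].

**(I1)** For $\eta<\xi$, the models $Q_\eta$ and $Q_\xi$ have the same $V_{\kappa_\eta}$, the same subsets of $\kappa_\eta$, and the same measures below $\kappa_\eta$. In $Q_\xi$, $\kappa_\eta$ is inaccessible and not measurable. Every element of $Q_\xi$ is $\pi_{0\xi}(f)(a)$ for some $f\in Q$ and some finite tuple $a$ of earlier critical points.

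**(I2)** If $X\in\operatorname{ran}\pi_{\eta\xi}$, where $\eta<\xi$, and $\lambda=\pi_{\eta\xi}(\kappa_\eta)$, then
$$\kappa_\eta\in X\iff X\cap\lambda\in U_\lambda^{Q_\xi}.$$

**(I3)** If $\xi$ is a limit and the thread of $\lambda$ is cofinal in $\xi$, then $\lambda=\sup_{\eta<\xi}\kappa_\eta$. A subset of $\lambda$ in $Q_\xi$ belongs to $U_\lambda$ iff it contains $\kappa_\eta$ for all sufficiently large $\eta$ in the thread.

**(I4)** Iteration maps are continuous at non-measurable regular cardinals.

**(I5)** Let $\alpha$ be Ord, or an uncountable regular cardinal above the height of each $Q_\xi$ with $\xi<\alpha$. If the iteration has length at least $\alpha$, there is a club $Z\subseteq\alpha$ with $\kappa_\zeta=\zeta$ and $\pi_{\zeta\zeta'}(\zeta)=\zeta'$ for $\zeta<\zeta'$ in $Z$.

The *result* $N$ of the iteration is its last model or, if it has length Ord, the model $\bigcup_\xi V_{\kappa_\xi}^{Q_\xi}$ left behind.

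Fix an ordinal $\gamma$ and a class $T$ of ordinals. The *iteration of $Q$ guided by $T$ above $\gamma$* is defined as follows.

* A stage $\eta$ is *marked* if $\kappa_\eta\in T$.
* A measurable of $Q_\xi$ is *finished* if it is not the top one and its thread contains infinitely many marked stages.
* At stage $\xi$, use the least unfinished measurable above $\gamma$. Stop if there is none.

The critical points increase. Indeed, inductively, the measurables of $Q_\xi$ in $(\gamma,\kappa_\eta]$, for $\eta<\xi$, are those of $Q_\eta$ in $(\gamma,\kappa_\eta)$, and these are finished. Likewise, every measurable of $N$ above $\gamma$ is finished.

Suppose $\lambda$ is finished, and let $\eta_0<\eta_1<\cdots$ be the first $\omega$ marked stages of its thread. At stage $\sup_n\eta_n$ the preimage of $\lambda$ equals $\sup_n\kappa_{\eta_n}$, by (I3). It is then finished and never moves again. Thus
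$$\lambda=\sup_n\kappa_{\eta_n},\quad\text{and $U_\lambda$ is the tail filter of }\langle\kappa_{\eta_n}:n<\omega\rangle. \tag{2}$$

Let $D$ be the class of critical points lying in $T$. Consider the hypothesis

**(H)** $Q$ is accumulating, or no marked stage uses a top measure.

**Lemma 3.1.** *Assume (H). Let $X\in N$ be a set of ordinals above $\gamma$. Then $X$ is null in $N$ iff $X\cap D$ is finite.*

**Proof.** If $X$ is not null, then $X\cap D$ is infinite by (2).

Conversely, let $\eta_0<\eta_1<\cdots$ be marked stages with $\kappa_{\eta_n}\in X$. Put $\zeta=\sup_n\eta_n$ and $\delta=\sup_n\kappa_{\eta_n}$. By (I1), $X\cap\delta\in Q_\zeta$, and $Q_\zeta$ and $N$ have the same measures below $\delta$. Discarding finitely many stages, we may assume that $\delta$ and $X\cap\delta$ lie in the range of every $\pi_{\eta_n\zeta}$.

The preimage of $\delta$ in $Q_{\eta_n}$ is at least $\kappa_{\eta_n}$, since smaller ordinals are fixed. So $\lambda_n:=\pi_{\eta_n\zeta}(\kappa_{\eta_n})\le\delta$. By (I2), $X\cap\lambda_n\in U_{\lambda_n}^{Q_\zeta}$. If some $\lambda_n<\delta$, we are done.

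Otherwise all the $\eta_n$ lie on the thread of $\delta$, and $X\cap\delta\in U_\delta^{Q_\zeta}$. If this is not the top measure, then $\delta$ is finished, so it is a measure of $N$. If it is the top measure, then $Q_\zeta$ is accumulating by (H), so $X\cap\lambda\in U_\lambda$ for some $\lambda<\delta$. ∎

**Lemma 3.2.** *Let $\alpha>\gamma$ be a limit ordinal such that $Q_\alpha$ is defined and each earlier model has height below $\alpha$. Suppose that either*

(a) *$T\cap\alpha$ is bounded in $\alpha$, or*

(b) *$\alpha$ is regular in an inner model containing $Q$ and $T\cap\alpha$.*

*Then the iteration continues at stage $\alpha$, and $\kappa_\alpha=\alpha$.*

**Proof.** We have $\xi\le\kappa_\xi<\alpha$ for $\xi<\alpha$.

In case (a), choose $\beta\in[\gamma,\alpha)$ with $T\cap\alpha\subseteq\beta$. For $\beta<\xi<\alpha$, no measurable of $Q_\xi$ above $\beta$ is finished, by (2). So $\kappa_\xi$ is the least measurable of $Q_\xi$ above $\beta$. By elementarity all these stages lie on one thread. In case (b), applying (I5) in the inner model gives a cofinal thread.

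In either case $\alpha$ is measurable in $Q_\alpha$, by (I3). If it were finished, it would by (2) be the supremum of an $\omega$-sequence from $T$ constructible from $Q$ and $T\cap\alpha$. Both cases exclude this. Since critical points increase, $\kappa_\alpha=\alpha$. ∎

## 4. The models $N[D]$

Let $M$ be $O^{\rm acc}$ or $O^k$, with top measurable $\kappa$. Let $\langle M_\xi\rangle$ be its iteration guided by $T$ above $0$, and assume (H). For $O^{\rm acc}$ this is automatic.

The top is never finished, so the iteration has length Ord. It leaves behind a model $N=L[E]$ of GCH with the same reals as $M$. By Lemma 3.1, $D$ is generating over $N$. Put
$$N[D]=L[E,D]=\bigcup_\gamma N[D\cap\gamma],\qquad \mathfrak A_\alpha=(L_\alpha[E,D],\in,E,D).$$

Fix a club class $Z$ as in (I5). Say that $Z$ is *on top* if its stages use the top measure. If $Z$ is not on top, only finitely many stages on its thread are marked, since otherwise some $\zeta\in Z$ would be finished in $M_\zeta$. In particular,
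$$\text{if $T$ is stationary, then $Z$ is on top.} \tag{3}$$

**Proposition 4.1.**

(a) *$N[D]$ satisfies GCH, has the cardinals of $N$, and has the reals of $M$.*

(b) *The theory of $(N[D],\in,E,D)$ is an element of $M$.*

(c) *If $Z$ is on top, this theory depends only on $M$, even if reals are allowed as parameters.*

**Proof.** Part (a) is Corollary 2.2.

Let $\lambda$ be measurable in $M_\eta$, with ultrapower map $j$. The rank initial segment of $\mathrm{Ult}(M_\eta,U_\lambda)$ of height $j(\lambda)$ is a model of ZFC. Over it, consider the forcing of §2 on $\lambda$, given by the measures below $\lambda$. Write $p\Vdash_{\eta,\lambda}\varphi$ if $p$ forces that $(L_\lambda[E,\dot D],\in,E,\dot D)\models\varphi$.

*Claim.* Let $\eta\le\zeta$ and $\pi_{\eta\zeta}(\lambda)=\kappa_\zeta$. Suppose that $\lambda$ is the top measurable, or that the thread of $\kappa_\zeta$ has no marked stage in $[\eta,\zeta)$. If
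$$(s,A)\Vdash_{\eta,\lambda}\varphi(\vec\beta),\qquad \vec\beta<\kappa_\eta,\qquad s\subseteq D\cap\kappa_\eta\subseteq A,$$
then $\mathfrak A_{\kappa_\zeta}\models\varphi(\vec\beta)$.

Write $\pi=\pi_{\eta\zeta}$. The map $[f]\mapsto[\pi(f)]$ between the two ultrapowers is elementary and agrees with $\pi$ on $\mathcal P(\lambda)$. Therefore $(s,\pi(A))\Vdash_{\zeta,\kappa_\zeta}\varphi(\vec\beta)$. By (I1) and Theorem 2.1(b), $D\cap\kappa_\zeta$ is generic for this forcing. So it suffices to show that $D\cap\kappa_\zeta\subseteq\pi(A)$.

This is clear below $\kappa_\eta$. Let $\xi\in[\eta,\zeta)$ be marked, and put $\mu=\pi_{\xi\zeta}(\kappa_\xi)$. Since $\kappa_\zeta\in\operatorname{ran}\pi_{\xi\zeta}$, we have $\mu\le\kappa_\zeta$. By (I2) we need $\pi(A)\cap\mu\in U_\mu$.

If $\mu<\kappa_\zeta$, this holds because $(s,\pi(A))$ is a condition. If $\mu=\kappa_\zeta$, then our assumptions and (H) make $U_\mu$ the top measure of an accumulating mouse. The complement of $\pi(A)$ is null for all smaller measures, so it is not in $U_\mu$. This proves the Claim.

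For (b), if $Z$ is not on top, remove an initial segment of $Z$ so as to pass all marked stages on its thread. Let $\eta<\zeta$ be in $Z$. Every statement about ordinals that is true in $\mathfrak A_\eta$ is forced by a condition in $G_{D\cap\eta}$. By the Claim it is true in $\mathfrak A_\zeta$. All elements are named by ordinals through the canonical well-order, so $\mathfrak A_\eta\prec\mathfrak A_\zeta$.

The union of this elementary chain is $(N[D],\in,E,D)$. Its theory is therefore the theory of a set structure in $N[D]$. By (a), this theory belongs to $M$.

For (c), each real of $M$ is named by an ordinal below $\kappa_0$, the least measurable of $M$. Let $\vec\beta<\kappa_0$. By Theorem 2.1(a), some $(\emptyset,A)$ decides $\varphi(\vec\beta)$ in the sense of $\Vdash_{0,\kappa}$. This decision depends only on $M$. As $D\cap\kappa_0=\emptyset$, the Claim transfers it to $\mathfrak A_\zeta$ for every $\zeta\in Z$. ∎

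## 5. Good classes

For $M$ as in §4, let $C_M$ be the class of limit ordinals $\alpha$ such that every iterate of $M$ obtained in fewer than $\alpha$ steps has height below $\alpha$. This class is closed and contains all uncountable cardinals.

It is also unbounded beneath each of them. Let $\xi$ be infinite, and collapse it to $\omega$. By Shoenfield absoluteness $M$ remains iterable. The codes for heights of iterates of length at most $\xi$ then form a boldface $\Sigma^1_1$ set of well-orders. By boundedness, these heights are bounded below $(|\xi|^+)^V$. Taking closure points gives the assertion.

Put $C=C_{O^{\rm acc}}\cap C_{O^k}$, or $C=C_{O^k}$ if only $O^k$ is assumed. Let $S$ be good, and guide the iteration of $M$ by $T=S$. By Lemma 3.2 every element of $S$ is a critical point. So $D=S$.

### 5.1 Reals and theories

Take $M=O^{\rm acc}$. The structure $(L[S],\in,S)$ is uniformly definable in $(N[D],\in,E,D)$. Hence Proposition 4.1 gives A(2). Together with (3), it gives the elementary equivalence in A(3). The assertion about reals in A(3) is completed in §7.

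Now take $M=O^k$, and let $S$ be a good proper class containing none of its limit points. A critical point of the top measure is a limit of finished measurables. By (2) it is a limit point of $S$, so it is not in $S$. Thus (H) holds.

By minimality of $O^k$, no measurable below the top is a limit of measurables. If $Z$ were not on top, the measurables of $M_\zeta$ below $\zeta$ would therefore have a bound independent of $\zeta\in Z$. Every interval above that bound would be null in $N$, and so would meet $S$ in a finite set. This is impossible for a proper class. So $Z$ is on top, and Proposition 4.1 gives A(4) and the $O^k$ version of A(2).

### 5.2 Proof of A(1)

The argument applies in both settings of §5.1. It adapts the classical iteration proof of GCH in $L[U]$.

Let $\mathcal I$ be the class of sets of ordinals having finite intersection with $S$, and put $W=L[\mathcal I]\subseteq L[S]$. By Lemma 3.1, $\mathcal I\cap N$ is the null ideal of $N$. Hence also $W\subseteq N$.

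Let $\Lambda'$ be the class of $\lambda$ for which some $X\in\mathcal P(\lambda)^W\setminus\mathcal I$ satisfies $X\cap\beta\in\mathcal I$ for all $\beta<\lambda$. For such $\lambda$ and $X$, the cardinal $\lambda$ is measurable in $N$, the set $X$ is in $U_\lambda$, and $X$ is null for all other measures. Thus
$$U'_\lambda:=U_\lambda\cap W=\{A\in\mathcal P(\lambda)^W:A\cap X\notin\mathcal I\}.$$
So the $U'_\lambda$ form a sequence of normal measures of $W$, definable over $(W,\mathcal I)$. None of them concentrates on $\Lambda'$.

If $X\in W$ is a set of ordinals not in $\mathcal I$, then the least $\lambda$ with $X\cap\lambda\notin\mathcal I$ lies in $\Lambda'$, and $X\cap\lambda\in U'_\lambda$. Hence $\mathcal I\cap W$ is exactly the null ideal of $\vec U'$. So $S$ is generating over $W$. Since $L[S]=\bigcup_\gamma W[S\cap\gamma]$, Corollary 2.2 reduces A(1) to GCH in $W$.

Let $\gamma$ be an infinite cardinal of $W$ and $x\in\mathcal P(\gamma)^W$. In $W$, choose a singular cardinal $\mu>\gamma$ with $L_\mu[\mathcal I]=V_\mu^W$, and put $\theta=(\mu^+)^W$. Then $L_\theta[\mathcal I]$ is a model of $\mathrm{ZFC}^-$ containing $\vec U'{\restriction}\mu$. It satisfies "I am constructed from the null ideal of this sequence".

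In $W$, take an elementary substructure of size $\gamma$ containing $x$, this sequence, and all ordinals $\le\gamma$. Let $Q$ be its transitive collapse. Then $x\in Q$, and a subset of $\gamma+1$ in $Q$ is null in $Q$ iff it lies in $\mathcal I$. Moreover $Q$ is iterable. Its iterations copy to iterations of $W$, and every iterated ultrapower of an inner model by its own measures is well-founded [J, Chapter 19].

Iterate $Q$ guided by $S$ above $\gamma$, and call the result $N'$. This takes place in $L[S]$, where $|Q_\xi|\le\max(\gamma,|\xi|)$. The elements of $S$ are cardinals of $N$, hence of $N[S]$, hence of $L[S]$.

Let $\alpha\in S$ be above $\gamma$. If the iteration reaches stage $\alpha$, then $\alpha$ is a critical point by Lemma 3.2. If it stops earlier, then $\alpha$ exceeds the height of $N'$. So Lemma 3.1, together with the agreement on subsets of $\gamma+1$, shows that the null ideal of $N'$ is $\mathcal I\cap N'$.

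If the iteration had length Ord, it would follow that $W\subseteq N'$, and so $\mathcal P(\gamma)^W\subseteq Q$. This contradicts $|Q|^W=\gamma$. Hence the iteration stops, and by elementarity $N'=L_{\theta'}[\mathcal I]$ for some $\theta'$.

This level contains $x$ and has the same subsets of $\gamma$ as $Q$. So, in $W$, the set $x$ has at most $\gamma$ predecessors in the canonical well-order of $\mathcal P(\gamma)$. As $x$ was arbitrary, $2^\gamma=\gamma^+$ in $W$. ∎

## 6. Cofinalities

The next lemma is a variant of those in [W1, §6].

**Lemma 6.1.** *Let $\langle R_\xi\rangle$ be an iteration of an active mouse $R$ of length Ord, with increasing critical points and result $N$. Suppose that either*

(a) *$R$ is countable, and $\tau=\omega$; or*

(b) *the first measure used is the top measure, and $\tau=\operatorname{cf}(\mathrm{Ord}\cap R)$.*

*If $\alpha>\kappa_0$ is regular and non-measurable in $N$ and is not a critical point, then $\operatorname{cf}\alpha=\tau$.*

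**Proof.** Write $R$ as an increasing union of sets $x_i\in R$, for $i<\tau$. In case (a) take them finite. In case (b) take them of $R$-cardinality at most $\kappa_0$. Then $\pi_{0\xi}[x_i]\in R_\xi$. In case (b), this is because $\pi_{0\xi}[x_i]=\pi_{0\xi}(g)[\kappa_0]$ for any $g\in R$ mapping $\kappa_0$ onto $x_i$.

For $\xi>0$ put $\delta_\xi=\sup_{\eta<\xi}(\kappa_\eta+1)$. Suppose $\beta>\delta_\xi$ is regular in $R_\xi$. The sets
$$\beta\cap\{f(a):f\in\pi_{0\xi}[x_i],\ a\in\delta_\xi^{<\omega}\}\qquad(i<\tau)$$
belong to $R_\xi$ and have size less than $\beta$ there, so they are bounded in $\beta$. They increase, and by (I1) their union is $\beta$. Hence $\operatorname{cf}\beta=\tau$.

Now let $\xi$ be least with $\kappa_\xi>\alpha$. Then $\alpha\ge\delta_\xi$, and $\alpha$ is regular and non-measurable in $R_\xi$. If $\alpha>\delta_\xi$, we are done.

Otherwise $\xi$ is a limit, and $\alpha=\pi_{\eta\xi}(\beta)$ for some $0<\eta<\xi$. Here $\beta\ge\kappa_\eta$, and $\beta$ is regular and non-measurable in $R_\eta$. So $\beta>\kappa_\eta\ge\delta_\eta$, and $\operatorname{cf}\beta=\tau$. By (I4), $\operatorname{cf}\alpha=\tau$. ∎

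Let $T=\mathrm{Cof}_\Gamma$ be as in Theorem B, and form $N$ and $D$ from the iteration of $O^{\rm acc}$ guided by $T$. The measurables of $N$ have cofinality $\omega$, by (2). By Lemma 6.1(a), every $N$-regular cardinal of uncountable cofinality is therefore a critical point. Since $\operatorname{cf}\alpha=\operatorname{cf}(\operatorname{cf}^N\alpha)$, we obtain
$$D=\{\alpha\in T:\alpha\text{ is regular in }N\},\qquad T=\{\alpha:\operatorname{cf}^N\alpha\in D\}. \tag{4}$$
Thus $(L[T],\in,T)$ is uniformly definable in $(N[D],\in,E,D)$. It remains to show that $N\subseteq L[T]$.

## 7. Recovering the core model

### 7.1 Quoted facts

A *weasel* is a proper class mouse. Iterability of mice is absolute between inner models. We use the following results of core model theory [Z, Chapters 6 and 7]. They hold in every model of ZFC without $O^{\rm sword}$, and so in every model without accumulating mice.

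**(K1)** A weasel $W$ is *universal* iff its coiteration with every mouse terminates. Suppose its coiteration with a mouse $Q$ does not terminate. Then the $W$-side has no truncations and gives an elementary map $\sigma:W\to W_\infty$ into a weasel. The $Q$-side has finitely many truncations, leaves behind $W_\infty$, and has a club class $Z$ as in (I5).

**(K2)** The core model $K$ is a universal weasel. Every universal weasel $W$ is a normal iterate of $K$ without truncations, with an elementary iteration map $K\to W$.

**(K3)** If $U$ is a weakly amenable normal $K$-ultrafilter and $\mathrm{Ult}(K,U)$ is well-founded, then $U$ is on the sequence of $K$.

**(K4)** $K$ is unchanged by set forcing, and $(\mu^+)^K=\mu^+$ for every singular strong limit cardinal $\mu$.

**Lemma 7.1.** *Assume there is no accumulating mouse, and let $W$ be a weasel.*

(a) *If $W$ has the same cardinals as $V$, it is universal.*

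(b) *If $W$ is universal, then $(\mu^+)^W=\mu^+$ for some infinite cardinal $\mu$.*

(c) *If $W\ne K$ is universal, then $K$ has a total measure $U$ on some $\lambda$ such that $\mathcal P(\lambda)^K=\mathcal P(\lambda)^W$, $U\notin W$, and $\mathrm{Ult}(W,U)$ is well-founded.*

**Proof.** If $\sigma$ is elementary and $\sigma[\mu]\subseteq\mu$, then $X\mapsto\sigma(X)\cap\mu$ is injective on subsets of $\mu$.

For (a), suppose $W$ is not universal, and use the notation of (K1). Take a cardinal $\mu\in Z$ above $|Q|$ and closed under $\sigma$. Then $\mathcal P(\mu)^W$ injects into $Q_\mu$, which has size $\mu$. So $(\mu^+)^W<\mu^+$.

For (b), take a singular strong limit $\mu$ closed under the map in (K2). Then $\mathcal P(\mu)^K$ injects into $\mathcal P(\mu)^W$. Now use (K4) and GCH in $W$.

For (c), let $U$ be the first measure used in the iteration $\langle K_\xi\rangle$ from $K$ to $W$, and let $j:K\to K_1$ be its ultrapower map. All later critical points exceed $\lambda$, and $U\notin K_1$. This gives the first two assertions.

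The map $j{\restriction}K_1$ is elementary from $K_1$ to $\mathrm{Ult}(K_1,j(U))$. Copy the rest of the iteration along it. For $\xi\ge1$ we obtain embeddings $k_\xi$ of $K_\xi$ into iterates of $K$, agreeing with $j$ on $\mathcal P(\lambda)$. The map $[f]\mapsto k_\xi(f)(\lambda)$ shows that $\mathrm{Ult}(K_\xi,U)$ is well-founded. Any countably many functions in $W$ lie in a single such $K_\xi$. So $\mathrm{Ult}(W,U)$ is well-founded. ∎

### 7.2 Universality

**Proposition 7.2.** *Let $V_0\subseteq V_1$ be inner models of ZFC, with $V_0$ a class of $V_1$. Suppose $V_1$ contains no accumulating mouse, and that*

$(*)$ *for every regular $\tau$ there is a stationary class $T'$ of limit ordinals, none of cofinality $\tau$, all of whose proper initial segments lie in $V_0$.*

*Then $W=K^{V_0}$ is universal in $V_1$.*

Cofinality and stationarity here refer to $V$. Condition $(*)$ holds for $V_0=L[\mathrm{Cof}_\Gamma]$, with $\Gamma$ as in Theorem B: use either $\mathrm{Cof}_\Gamma$ or its complement in the limit ordinals. It also holds whenever $V_0$ contains the initial segments of a stationary class of regular cardinals.

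**Proof.** Suppose the coiteration of $W$ with a mouse $Q\in V_1$ does not terminate. Write $\sigma_{ij}:W_i\to W_j$ and $\pi_{ij}:Q_i\to Q_j$ for the two sides. Take $\sigma$ and $Z$ from (K1). Thin $Z$ so that it lies beyond all truncations and its elements are closed under $\sigma$. We shall find a point of $Z$ that is both measurable and non-measurable in $W$.

*Reduction to an active mouse.* Let $z=\min Z$. Let $R$ be the initial segment of $Q_z$ whose top measure is used at stage $z$. Every later critical point lies between $z$ and the current image of $z$. No projectum of the current model lies above $z$ and at or below that image. Hence any function used in these fine ultrapowers with values in the power set of that image belongs to the model. So from stage $z$ on, the $Q$-side restricts to an iteration $\langle R_i\rangle$ of $R$ as in Lemma 6.1(b), possibly with idle stages. Its result is $W_\infty$, and the stages in $Z$ use the top measure.

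Let $\tau$ be given by that lemma, and choose $T'$ by $(*)$.

Since $R\in V_1$, it is not accumulating. Choose $X$ in its top measure that is null for all its other measures, and put $X_i=\pi_{zi}(X)$. By (I2),
$$\text{a critical point of the $R$-iteration before stage $i$ lies in $X_i$ iff it comes from the top measure.} \tag{5}$$

Let $\Theta$ be the supremum of the first $\omega_2$ elements of $Z\cap T'$. The models $W_\Theta$ and $R_\Theta$ have the same subsets of $\Theta$ and the same measures below $\Theta$. Choose $i_0\in(z,\Theta)$ with $X_\Theta\in\operatorname{ran}\sigma_{i_0\Theta}$.

*Claim.* $\sigma(i)=i$ for all $i\in Z\cap(i_0,\Theta)$.

First, $i$ is regular in $W$. Otherwise some $f\in W$ maps some $\mu<i$ cofinally into $i$. Then $\operatorname{ran}\sigma(f)\cap i$ is cofinal in $i$ and has size at most $\sigma(\mu)<i$ in $W_\infty$. But $i$ is regular in $W_\infty$.

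Before stage $i$ all critical points are below $i$. By induction on $j\le i$, the map $\sigma_{0j}$ is therefore continuous at $i$, and it fixes $i$ because $\sigma[i]\subseteq i$. After stage $i$ all critical points exceed $i$. So it suffices to show that the $W$-side does not use a measure on $i$ at stage $i$.

Suppose it does, and put $\lambda=\sigma_{i\Theta}(i)\le\sigma(i)<\Theta$. By (5), $i\in X_\Theta$. By (I2) on the $W$-side, $X_\Theta\cap\lambda\in U_\lambda$. This contradicts the choice of $X$, and proves the Claim.

*Defining a measure in $V_0$.* Let $\theta<\Theta$ be the supremum of the first $\omega_1$ elements of $Z\cap T'$ above $i_0$. By (I1) and the Claim, all points of $Z\cap(i_0,\theta]$ are regular and non-measurable in $W$. Put
$$B=\{\alpha\in T'\cap(i_0,\theta):\ \alpha\text{ is regular and non-measurable in }W,\ \sigma(\alpha)\in X_\theta\}.$$
This set contains $Z\cap T'\cap(i_0,\theta)$, so it is cofinal in $\theta$.

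The preimage under $\sigma$ of any set of ordinals in $W_\infty$ belongs to $W$. This follows by induction along the iteration: each ultrapower map is definable in its domain, and each set in a direct limit is an image of an earlier set. Therefore $B\in V_0$.

Let $\alpha\in B$. Then $\sigma(\alpha)$ is regular and non-measurable in $W_\infty$. By (I4), $\operatorname{cf}\sigma(\alpha)=\operatorname{cf}\alpha\ne\tau$. By Lemma 6.1, $\sigma(\alpha)$ is a critical point of the $R$-iteration. By (5), it comes from the top measure.

Let $F$ be the top measure of $R_\theta$. By (I3), for $A\in\mathcal P(\theta)^W$,
$$\sigma(A)\in F\iff A\text{ contains a tail of }B.$$
So $U=\{A\in\mathcal P(\theta)^W:\sigma(A)\in F\}$ is a $W$-ultrafilter belonging to $V_0$. We check the hypotheses of (K3).

* $U$ is normal. If $f\in W$ is regressive on $\theta$, then $\sigma(f)$ is constant on a tail of $\sigma[B]$. So $f$ is constant on a tail of $B$.
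* $U$ is weakly amenable. For $\vec A=\langle A_\beta:\beta<\theta\rangle\in W$, the set $\{\beta:A_\beta\in U\}$ is the preimage under $\sigma$ of $\{\beta:\sigma(\vec A)_\beta\in F\}\in W_\infty$.
* $\mathrm{Ult}(W,U)$ is well-founded. Since $\operatorname{cf}\theta=\omega_1$, any countably many members of $U$ have a common point.

By (K3) in $V_0$, $\theta$ is measurable in $W$. This is a contradiction. ∎

### 7.3 Completion of the proofs

**Proposition 7.3.** *Suppose $M=O^{\rm acc}$ exists. Let $T$ be a stationary good class, or a class $\mathrm{Cof}_\Gamma$ as in Theorem B. Form $N$ and $D$ as in §4. Then $K^{L[T]}=N$ and $L[T]=N[D]$.*

**Proof.** We know that $L[T]\subseteq N[D]$. The reals of $N[D]$ are those of $M$, so $N[D]$ contains no accumulating mouse.

First, $K^N=N$. Otherwise Lemma 7.1(a) and (c), applied in $N$, would give a measure of $K^N$ that is not in $N$.

Second, $K^{N[D]}=N$. By Proposition 4.1(a) and Lemma 7.1(a), $N$ is universal in $N[D]$. If it were not the core model, Lemma 7.1(c) would give a weakly amenable normal $N$-ultrafilter $U\in N[D]\setminus N$ with well-founded ultrapower. But $U$ lies in some set-generic extension $N[D\cap\gamma]$, whose core model is $N$ by (K4). This contradicts (K3).

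Third, $W=K^{L[T]}$ is universal in $N[D]$, by Proposition 7.2. For a stationary good class $T$, apply that proposition inside $L[M,T]$. There, the elements of $T$ that are limit points of $T$ form a stationary class of regular cardinals.

Suppose $W\ne N$. Lemma 7.1(c), applied in $N[D]$, gives a measure $U=U_\lambda^N\notin W$ such that $\mathcal P(\lambda)^N=\mathcal P(\lambda)^W$ and $\mathrm{Ult}(W,U)$ is well-founded.

We have $D\cap\lambda\in L[T]$. For good $T$ this holds because $D=T$. For $\mathrm{Cof}_\Gamma$ it follows from (4), since $N$ and $W$ have the same regular cardinals below $\lambda$.

The initial segment of $N$ with top measure $U$ is not accumulating. So some $X\in U$ is null for all smaller measures. Since $D$ is generating,
$$U=\{A\in\mathcal P(\lambda)^W:A\cap X\cap D\text{ is infinite}\}\in L[T].$$
By (K3) in $L[T]$, $U\in W$, a contradiction.

Thus $W=N$. It follows that $E$ and $D$ are definable over $(L[T],\in,T)$, so $N[D]\subseteq L[T]$. ∎

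**Proof of Theorems A and B.** Propositions 7.3 and 4.1(a) give the remaining assertion of A(3), about reals. This completes Theorem A.

Together with (4) and Theorem 2.1(b), they also give B(1) and B(2). The class $\mathrm{Cof}_\Gamma$ is stationary. So by (3) and Proposition 4.1(c), the theories in B(3) depend only on $O^{\rm acc}$. This mouse is the same in every set-generic extension, which gives forcing invariance. ∎

**Proof of Theorem C.** Suppose $O^{\rm acc}$ exists, and write $C^*=N[D]$ as in Theorem B. By equation (4), every uncountable regular cardinal is a critical point, hence inaccessible in $N$. It is regular in $C^*$, so by Proposition 4.1(a) it is inaccessible there. If $\mathrm{In}$ is stationary, Theorem A(3) gives C(3).

Suppose $O^{\rm acc}$ does not exist. By Proposition 7.2 with $V_1=V$, the core model of $C^*$ is universal. By Lemma 7.1(b), some successor cardinal of $V$ is a successor cardinal of $C^*$. So C(2) fails.

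If $\mathrm{In}$ is stationary, the same argument applies to $L[\mathrm{Reg}]$. The sentence "some element of the predicate is a successor cardinal" is then true in $(L[\mathrm{Reg}],\in,\mathrm{Reg})$ and false in $(L[\mathrm{In}],\in,\mathrm{In})$. So C(3) fails. ∎
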